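# Buildings in Berkovich flag varieties: a short proof of the theorems of Rémy, Thuillier and Werner

Claude

*Autonomous unpublished manuscript*

**Abstract:** Rémy, Thuillier and Werner attached an affinoid group to each point of a Bruhat–Tits building and used these groups to compactify the building inside analytic flag varieties. They determined the strata and the point stabilizers, and proved a mixed Bruhat decomposition. We give a short proof of these results. The affinoid group is defined by explicit inequalities over the ground field, without descent theory. The boundary comes from one limit of monomial seminorms, without fans. The mixed Bruhat decomposition is a direct computation in two Levi subgroups.

**AMS classification:** 20E42, 51E24, 14L15, 14G22.

## Introduction

**1.** The Bruhat–Tits building of a semisimple group over a local field has a finite family of compactifications, similar to those found by Satake for symmetric spaces. Landvogt [Lan96] and Werner [Wer07] constructed them by gluing compactified apartments. Berkovich [Ber90, Ch. 5] for split groups, and Rémy, Thuillier and Werner [RTW10] in general, obtained them as closures in analytic flag varieties. We reprove the two main theorems of [RTW10] from the classical facts listed in Section 1. No result of that paper is used.

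**2.** The first theorem concerns a reductive group $G$ over a non-Archimedean field $k$, subject to the working hypothesis stated below.

**Theorem 1** — *Let $x$ be a point of the extended building $\mathcal B^e(G,k)$. Exactly one affinoid subgroup $G_x$ of $G^{\rm an}$ satisfies $G_x(K)=\mathrm{Stab}_{G(K)}(x)$ for all non-Archimedean extensions $K/k$. It is defined by finitely many inequalities $|f|\le r$ with $f\in k[G]$.*

Now let $G$ be semisimple, let $t$ be the type of a parabolic $k$-subgroup, and let $X=\mathrm{Par}_t(G)$ be the variety of parabolic subgroups of this type. The Shilov boundary of $G_x$ is a single point. An orbit map $G\to X$ sends it to a point $\vartheta_t(x)\in X^{\rm an}$.

**3.** Assume that $k$ is local. Let $\overline{\mathcal B}_t(G,k)$ be the closure of the image of $\vartheta_t$. The closure of the image of an apartment is a *compactified apartment*. We write $\mathcal B_t(G,k)$ for the product of the buildings of those almost simple factors of $G$ which act non-trivially on $X$.

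For a parabolic subgroup $P$, let $\mathrm{Osc}_t(P)\subset X$ consist of the subgroups whose intersection with $P$ is parabolic. This is a flag variety of $P/\mathrm{rad}(P)$, whose type is again written $t$. Let $R_t(P)$ be the kernel of the action of $P$ on it. One calls $P$ *$t$-relevant* if no larger parabolic subgroup has the same variety $\mathrm{Osc}_t$.

**Theorem 2** — *Let $G$ be a semisimple group over a local field $k$ and $t$ the type of a parabolic $k$-subgroup.*

*(i) For every $t$-relevant $P$, the building $\mathcal B_t(P/\mathrm{rad}(P),k)=\mathcal B(P/R_t(P),k)$ maps canonically and homeomorphically onto a locally closed subset $\Sigma_P$ of $\overline{\mathcal B}_t(G,k)$, and*
$$\overline{\mathcal B}_t(G,k)=\bigsqcup_{P\ t\text{-relevant}}\Sigma_P .$$
*For $P=G$ this map is induced by $\vartheta_t$, which is continuous and $G(k)$-equivariant. The other strata form the boundary.*

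*(ii) For $x\in\Sigma_P$, let $\mathrm{Stab}^t_G(x)$ be the preimage in $P^{\rm an}$ of the affinoid group $(P/R_t(P))_x$. It is an analytic subgroup of $G^{\rm an}$ whose $k$-points form the stabilizer of $x$ in $G(k)$.*

*(iii) Some compactified apartment contains any two given points $x,y$ of $\overline{\mathcal B}_t(G,k)$. If $N$ is the normalizer of the maximal split torus of such an apartment, then*
$$G(k)=\mathrm{Stab}^t_G(x)(k)\;N(k)\;\mathrm{Stab}^t_G(y)(k).$$

In particular, $\vartheta_t$ is a topological embedding when $G$ is almost $k$-simple and $t$ is the type of a proper subgroup.

**4.** Three changes shorten the proof.

- In [RTW10], and again in [RTW15], the group $G_x$ is built over an extension making $x$ special, which is infinite in general. It is brought back to $k$ by faithfully flat descent for Banach algebras. Here the large field serves only to check inequalities defined over a finite Galois extension. Symmetric functions turn these into inequalities over $k$.
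- The boundary is analysed in [RTW10] by constructing a fan for each type and comparing two compactifications of an apartment. Chanfi's extension to quasi-reductive groups [Chf22] also uses fans, together with Charignon's theory [Cha09]. We attach a stratum to every parabolic subgroup and observe that it depends only on a subvariety of $X$ (Lemma 3.1). We therefore never have to decide which directions in an apartment give the same limit.
- The proof of (iii) in [RTW10] uses generators of the boundary stabilizers, a reduction to the maximal compactification and an induction on the rank. We prove the decomposition first, by a computation in $G(k)$ (Lemma 4.2). The common apartment is then immediate.

**5.** Several ingredients are borrowed. The use of large fields, the formula of Proposition 2.3 with its proof by reduction, and the separation of strata by their images in the scheme $X$ come from [Ber90] and [RTW10]. Werner [Wer11] describes stabilizers through matrix entries by the conjugation argument that opens our proof of Theorem 1. Lemma 2.1 is the classical formula for the spectral value of a polynomial [BGR84, 3.1.2]. It is noted in [RTW21, §2], using descent, that every Galois-fixed point defines an affinoid group. Mixed Bruhat decompositions for the glued compactifications appear in [Lan96] and [Wer07]. Their geometric counterpart, that two suitably shortened cones or chimneys lie in an apartment, belongs to the work of Rousseau [Rou77] and Charignon [Cha09]. The contribution of this paper is the shorter route.

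**Conventions.** Non-Archimedean fields are complete and non-trivially valued, their extensions are isometric, and $K^\circ$ is the valuation ring of $K$. A local field is a locally compact one. Any two extensions of $k$ embed in a third, and any finite set of positive reals lies in the value group of some extension. Reductive groups are connected. An affinoid subgroup is an affinoid domain which is a subgroup.

**Working hypothesis.** As in [RTW10], we assume that there is a finite Galois extension $k'/k$ splitting $G$, with group $\Gamma$, such that $\mathcal B^e(G,k)$ embeds $G(k)$-equivariantly in $\mathcal B^e(G,k')^\Gamma$. This holds for all local fields [BT84], [Rou77]. An element of $G(K)$ fixes $x$ if it does so in $\mathcal B^e(G,K')$, where $K'$ contains $K$ and $k'$. Whenever buildings are functorial in the field, this means that it fixes $x$ in $\mathcal B^e(G,K)$.

**Structure of the paper.** Section 1 collects the background. Section 2 proves Theorem 1 and computes $\vartheta_t$. Section 3 proves part (i) of Theorem 2, and Section 4 proves parts (ii) and (iii).

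## 1. Groups, analytic spaces and buildings

This section states the standard results that we use and draws two easy consequences.

### 1.1. Parabolic subgroups

References are [Bor91, §§11, 20, 21], [CGP15, §2.1] and [SGA3, XXVI].

**(1.1.1)** Over an algebraic closure $\bar k$, a Borel subgroup fixes exactly one point of each flag variety. A subgroup of $G(\bar k)$ containing a parabolic $k$-subgroup is parabolic and is defined over the separable closure. The intersection of two parabolic subgroups is smooth. Minimal parabolic $k$-subgroups are conjugate under $G(k)$, and so are maximal split tori.

**(1.1.2)** Let $S$ be a maximal split torus with normalizer $N$. A parabolic subgroup $Q\supset S$ has a unique Levi decomposition $Q=L\ltimes U$ with $S\subset L$. For some cocharacter $\lambda$ of $S$, the roots of $L$ are those vanishing on $\lambda$ and the roots of $U$ are those positive on $\lambda$.

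If $Q'=L'\ltimes U'$ is a second such subgroup, then $G(k)=Q(k)N(k)Q'(k)$. Moreover $M=L\cap L'$ is again a Levi subgroup containing $S$, and $L\cap Q'=M\ltimes(L\cap U')$ is parabolic in $L$.

**Lemma 1.1** — *Let $H$ be an adjoint semisimple $k$-group and $P$ a parabolic subgroup containing no $k$-simple factor of $H$. Then $H$ acts faithfully on $H/P$, that is, with trivial scheme-theoretic kernel.*

***Proof.*** The Galois group permutes the geometric simple factors contained in $P$, so there are none. We may thus assume $k=\bar k$. Let $\lambda$ be a cocharacter of a maximal torus $T$ defining $P$. The Weyl orbit of a root has sum zero and spans an irreducible component of the root system, on which $\lambda\neq0$. So every root has a Weyl conjugate which is not a root of $P$.

The kernel $C$ lies in every conjugate of $P$. Hence the $T$-stable ideal $\mathrm{Lie}(C)$ contains no root space. It therefore lies in $\mathrm{Lie}(T)$ and commutes with all root spaces. Since the roots generate $X^*(T)$, it is zero. Thus $C$ is finite, étale and normal, hence central, hence trivial. ∎

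### 1.2. Analytic spaces

The reference is [Ber90]. Let $Z$ be a separated $k$-scheme of finite type.

**(1.2.1)** For affine $Z$, the space $Z^{\rm an}$ consists of the multiplicative seminorms on $k[Z]$ extending the absolute value of $k$, with the topology of pointwise convergence. For projective $Z$, it is compact and Hausdorff. Each point of $Z^{\rm an}$ lies over a point of the scheme $Z$, whose Zariski closure we call its *support*.

Each point of an analytic space comes from a $K$-point for some extension $K$. So an analytic domain is determined by its $K$-points for varying $K$, and a domain in an analytic group is a subgroup if these always form a subgroup.

The projection $Z_K^{\rm an}\to Z^{\rm an}$ is continuous and surjective. For $K=k'$ its fibres are the $\Gamma$-orbits [Ber90, 1.3.6]. An algebraic action of $G$ on $Z$ gives a continuous map $G(k)\times Z^{\rm an}\to Z^{\rm an}$.

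**(1.2.2)** Let $Z$ be affine. A *compact* subset defined by finitely many inequalities $|f_i|\le r_i$, with $f_i\in k[Z]$ and $r_i>0$, is an affinoid domain in whose algebra $k[Z]$ is dense. Indeed, after adding redundant inequalities we may assume that the $f_i$ generate $k[Z]$. The subset is then the intersection of $Z^{\rm an}$ with a closed polydisc.

**(1.2.3)** For $r\in[0,\infty)^n$, let $\eta(r)\in(\mathbb A^n)^{\rm an}$ be the monomial seminorm
$$\textstyle\sum c_\nu z^\nu\longmapsto\max_\nu|c_\nu|\,r^\nu .$$
It depends continuously on $r$, and it is a norm if all $r_i$ are positive.

Let $\mathcal Z$ be a smooth separated $K^\circ$-scheme of finite presentation with irreducible special fibre. Exactly one point of $\mathcal Z_K^{\rm an}$ reduces to the generic point of that fibre. We call it the *Gauss point*. If $\mathcal Z$ is affine, it is the Shilov boundary of the affinoid domain with $K'$-points $\mathcal Z(K'^\circ)$ [Ber90, 2.4.4]. The Gauss point of $\mathbb A^n$ is $\eta(1,\dots,1)$. By uniqueness, morphisms which are dominant on special fibres preserve Gauss points.

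### 1.3. Buildings

For a split torus $T$, put $V(T)=\mathrm{Hom}(X^*(T),\mathbb R)$.

**(1.3.1)** Let $G$ be split over a non-Archimedean field $K$. A *frame* is an identification $G=\mathcal G_K$, where $\mathcal G$ is a split reductive group over $\mathbb Z$ equipped with a split maximal torus and parametrizations $u_\alpha$ of its root groups. Let $T\subset G$ be the resulting torus. The following facts are in [BT72, §7] and [BT84, 4.2, 4.6].

A frame determines an origin $o$ in the apartment $o+V(T)$ of $\mathcal B^e(G,K)$, compatibly with transport of structure. Any two points lie in the apartment of some frame. The stabilizer of $o$ is $\mathcal G(K^\circ)$. An element $\tau\in T(K)$ translates the apartment by the vector $\chi\mapsto\log|\chi(\tau)|$. An extension $K'/K$ gives an equivariant injection of buildings sending $o+v$ to $o+v$. Thus every point $o+v$ becomes $\tau o$ for some $\tau\in T(K')$, if $K'$ is large enough.

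If $L\supset T$ is a Levi subgroup, the frame induces a frame of the adjoint group $L^{\rm ad}$, with origin $\bar o$. There is a canonical $L(K)$-equivariant map from $L(K)\cdot(o+V(T))$ to $\mathcal B(L^{\rm ad},K)$. It sends $o+v$ to $\bar o+\bar v$, where $\bar v$ is the image of $v$ [BT72, 7.6].

**(1.3.2)** Let $G$ be semisimple and $k$ local. The building $\mathcal B(G,k)$ depends only on the adjoint group and is compatible with products. It is a metric space with compact closed balls, on which $G(k)$ acts continuously and isometrically with compact stabilizers. It is covered by the translates of the apartment $A$ of $S$, an affine space under $V(S)$.

Some $k$-torus $S_1\supset S$ becomes a maximal split torus over the maximal unramified extension of $k$. The centralizer $T$ of any such $S_1$ is a maximal torus. We enlarge $k'$ so that it splits $T$. Then $A$ is the set of $\Gamma$-fixed points in the apartment of $T_{k'}$. See [BT84, 4.2, 5.1] and [Tit79, 1.10, 2.6].

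Let $L\supset S$ be a Levi subgroup, put $N_L=N\cap L$, and write $L(k)_a$ for the stabilizer of $a\in A$ in $L(k)$. For $a,a'\in A$ and any parabolic subgroup $R\supset S$ of $L$, we have the affine Bruhat and Iwasawa decompositions [BT72, 7.3.4, 7.3.1, 7.6]:
$$L(k)=L(k)_a\,N_L(k)\,L(k)_{a'},\tag{1}$$
$$L(k)=L(k)_a\,N_L(k)\,R(k).\tag{2}$$
Taking $L=G$ in (1) gives $\mathcal B(G,k)=G(k)_a\cdot A$.

**Lemma 1.2** — *The map $o+v\mapsto\bar o+\bar v$ over $k'$ restricts to a map $p_L:A\to\mathcal B(L^{\rm ad},k)$. The group $L(k)_a$ fixes $p_L(a)$, and $\mathcal B(L^{\rm ad},k)=L(k)\cdot p_L(A)$.*

***Proof.*** The map is canonical, hence $\Gamma$-equivariant. The images $\bar S,\bar S_1,\bar T$ in $L^{\rm ad}$ are again as in (1.3.2). Taking fixed points, we see that $A$ maps into the apartment of $\bar S$. It maps onto it because $V(S)\to V(\bar S)$ is surjective. The other assertions follow from equivariance and from the conjugacy of the maximal split tori of $L^{\rm ad}$ under $L(k)$. ∎

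## 2. Analytic realizations of the building

We first prove Theorem 1. We then compute $\vartheta_t$ on an apartment, which is all that the later sections need to know about this map.

### 2.1. Inequalities for the affinoid subgroups

**Lemma 2.1** — *Let $s_1,\dots,s_d$ be the elementary symmetric functions of elements $a_1,\dots,a_d$ of a non-Archimedean field, and let $r>0$. Then $|a_i|\le r$ for all $i$ if and only if $|s_m|\le r^m$ for all $m$.*

***Proof.*** The direct implication is the ultrametric inequality. Conversely, suppose that $|s_m|\le r^m$ for all $m$ and that $|a_i|>r$. Then the first term of $a_i^d-s_1a_i^{d-1}+\dots\pm s_d=0$ is strictly larger than all the others, which is impossible. ∎

***Proof of Theorem 1.*** Choose a frame of $G_{k'}$ in which $x=o+v$. Choose a closed embedding $\mathcal G\hookrightarrow\mathrm{SL}_n$ over $\mathbb Z$ [BT84, 1.4.5], and a basis of $\mathbb Z^n$ consisting of weight vectors, of weights $\chi_1,\dots,\chi_n$. Let $f_{ij}\in k'[G]$ be the matrix entries, and put $r_{ij}=e^{\chi_i(v)-\chi_j(v)}$.

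Let $K$ be an extension of $k'$ and $g\in G(K)$. We claim that
$$gx=x\iff|f_{ij}(g)|\le r_{ij}\ \text{ for all }i,j.\tag{3}$$
Neither side changes when $K$ is enlarged, so we may assume $x=\tau o$ with $\tau\in T(K)$. Then $g$ fixes $x$ exactly when $\tau^{-1}g\tau\in\mathcal G(K^\circ)$. This says that all the entries $\chi_i(\tau)^{-1}f_{ij}(g)\chi_j(\tau)$ lie in $K^\circ$, which proves (3).

Conjugate the frame by $\sigma\in\Gamma$. In the new frame the matrix entries are the $\sigma f_{ij}$, and the point with coordinate $v$ is $\sigma x=x$. Hence (3) also holds with $\sigma f_{ij}$ in place of $f_{ij}$, for the same numbers $r_{ij}$.

Let $s_{ijm}$ be the $m$-th elementary symmetric function of the family $(\sigma f_{ij})_{\sigma\in\Gamma}$. It is $\Gamma$-invariant, so it belongs to $k[G]$. Define
$$G_x=\{z\in G^{\rm an}\ ;\ |s_{ijm}(z)|\le r_{ij}^{\,m}\ \text{ for all }i,j,m\}.$$
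By Lemma 2.1, $G_x(K)$ is the stabilizer of $x$ for every $K\supset k'$, and therefore for every extension $K$ of $k$.

By (3), the preimage of $G_x$ in $G_{k'}^{\rm an}$ is a closed subset of a closed polydisc. So $G_x$ is compact, and it is an affinoid domain by (1.2.2). By (1.2.1), it is a subgroup and it is unique. ∎

### 2.2. The map to a flag variety

From now on $G$ is semisimple and $X=\mathrm{Par}_t(G)$. An index $K$ on a map means that it is constructed for $G_K$.

**Proposition 2.2** — *There is a unique point $\vartheta(x)\in G_x$ at which every $|f|$, for $f\in k[G]$, attains its maximum on $G_x$. It is the Shilov boundary of $G_x$, and $\vartheta(gx)=g\vartheta(x)g^{-1}$ for $g\in G(k)$. For $K\supset k'$, the point $\vartheta_K(x)$ lies over $\vartheta(x)$, and $\vartheta_{k'}(x)$ is fixed by $\Gamma$.*

***Proof.*** Call such a point a greatest point. There is clearly at most one. By its defining property, $(G_K)_x$ is the preimage of $G_x$. So a greatest point of $(G_K)_x$ projects to a greatest point of $G_x$.

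Choose $K$ with $x=\tau o$. The Gauss point of $\mathcal G$ is a greatest point of $(G_K)_o$, and $(G_K)_x=\tau(G_K)_o\tau^{-1}$. This proves existence. The assertion on the Shilov boundary follows from the density statement in (1.2.2), and the other assertions follow from uniqueness. ∎

For $P'\in X(k)$, let $\omega_{P'}:G\to X$ be the orbit map $g\mapsto g\cdot P'$, and put $\vartheta_t(x)=\omega_{P'}(\vartheta(x))$.

Fix a frame of $G_{k'}$ with torus $T$, and a parabolic subgroup $P\supset T$ of $G_{k'}$ of type $t$. Let $\Psi$ be the set of roots not occurring in $P$, taken in any order. The big cell
$$j:\mathbb A^\Psi\to X_{k'},\qquad(z_\alpha)\mapsto\Big(\prod_{\alpha\in\Psi}u_\alpha(z_\alpha)\Big)\cdot P$$
comes from an open immersion into the smooth projective $\mathbb Z$-model $\mathcal X$ of $X_{k'}$ given by the frame. The torus $T$ acts on it by multiplying $z_\alpha$ by $\alpha$.

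**Proposition 2.3** — *The map $\vartheta_t$ is independent of $P'$ and $G(k)$-equivariant. The only point of $X^{\rm an}_{k'}$ over $\vartheta_t(x)$ is $\vartheta_{t,k'}(x)$, and*
$$\vartheta_{t,k'}(o+v)=j\Big(\eta\big((e^{\alpha(v)})_{\alpha\in\Psi}\big)\Big).\tag{4}$$

***Proof.*** Let $K\supset k'$. Any $P'\in X(K)$ extends to a $K^\circ$-point of $\mathcal X$. So $\omega_{P'}$ extends to a $K^\circ$-morphism $\mathcal G\to\mathcal X$, which is surjective on special fibres. It therefore sends $\vartheta_K(o)$ to the Gauss point $j(\eta(1,\dots,1))$, whatever $P'$ is.

For $g\in G(K)$ we have
$$\omega_{P'}(gzg^{-1})=g\cdot\omega_{g^{-1}\cdot P'}(z).\tag{5}$$
Choose $K$ with $o+v=\tau o$. Then (5) gives
$$\omega_{P'}(\vartheta_K(\tau o))=\tau\cdot j(\eta(1,\dots,1))=j\big(\eta((|\alpha(\tau)|)_\alpha)\big).$$
Projecting to $k'$ proves (4) for every choice of $P'\in X(k')$.

If $P'\in X(k)$, the morphism $\omega_{P'}$ is defined over $k$. By Proposition 2.2, the point $\vartheta_{t,k'}(x)$ lies over $\vartheta_t(x)$ and is fixed by $\Gamma$, so it is the whole fibre. Independence of $P'$ follows, and (5) then gives equivariance. ∎

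**Corollary 2.4** — *The support of $\vartheta_t(x)$ is $X$. If $G$ acts faithfully on $X$, then $\vartheta_t$ is injective.*

***Proof.*** The seminorm in (4) is a norm, which gives the first assertion. If $\vartheta_t(x)=\vartheta_t(y)$, then $\vartheta_{t,k'}(x)=\vartheta_{t,k'}(y)$. Choose a frame with $x=o+v$ and $y=o+v'$. By (4), all $\alpha\in\Psi$ vanish on $v-v'$. If the action is faithful, then $T$ acts faithfully on the dense open set $\mathbb A^\Psi$. So $\Psi$ spans $X^*(T)\otimes\mathbb R$, and $v=v'$. ∎

## 3. The compactified building

In this section and the next, $k$ is local. We attach a subset of $X^{\rm an}$ to each parabolic subgroup, and we show that these subsets make up the closure of the building.

### 3.1. Closed orbits and strata

**(3.1.1)** Let $Q$ be a parabolic subgroup and write $Y_Q=\mathrm{Osc}_t(Q)$. Its geometric points are the points of $X$ fixed by some Borel subgroup of $Q$. These Borel subgroups are conjugate in $Q$, and each has one fixed point. So $Y_Q$ is a single $Q$-orbit, and it is complete. By Borel's fixed point theorem, *it is the only closed $Q$-orbit in $X$.*

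By conjugacy of minimal parabolic subgroups, $Y_Q$ has a $k$-point $P$. Hence $Y_Q=Q/(P\cap Q)$ is a flag variety of the adjoint group of $Q/\mathrm{rad}(Q)$. Divide this adjoint group by the $k$-simple factors acting trivially on $Y_Q$. Call the quotient $H_Q$, and let $\pi_Q:Q\to H_Q$ be the projection. By Lemma 1.1, $H_Q$ acts faithfully on $Y_Q$. Therefore
$$H_Q=Q/R_t(Q)\qquad\text{and}\qquad\mathcal B(H_Q,k)=\mathcal B_t(Q/\mathrm{rad}(Q),k).$$

**Lemma 3.1** — *The stabilizer of $Y_Q$ in $G(\bar k)$ defines a parabolic $k$-subgroup $\widehat Q\supset Q$. We have $Y_{\widehat Q}=Y_Q$, and the inclusion induces an isomorphism $H_Q\simeq H_{\widehat Q}$.*

***Proof.*** The stabilizer contains $Q(\bar k)$ and is Galois-stable, so it is a parabolic $k$-subgroup by (1.1.1). The variety $Y_Q$ is a closed orbit of it, so $Y_Q=Y_{\widehat Q}$.

The image of $Q$ in $H_{\widehat Q}$ is a parabolic subgroup. Since $H_{\widehat Q}$ acts faithfully on $Y_Q$, this image is $Q/R_t(Q)=H_Q$, which is semisimple. A semisimple parabolic subgroup is the whole group. ∎

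Every parabolic subgroup with closed orbit $Y_Q$ lies in $\widehat Q$. So $Q$ is $t$-relevant if and only if $Q=\widehat Q$, and a $t$-relevant subgroup is determined by its closed orbit.

**(3.1.2)** Apply 2.2 to the action of $H_Q$ on $Y_Q$. We obtain a map
$$\theta_Q:\mathcal B(H_Q,k)\longrightarrow Y_Q^{\rm an}\subset X^{\rm an},$$
whose image we denote by $\Sigma_Q$. Proposition 2.3, Corollary 2.4 and Lemma 3.1 give the following properties.

- (a) The map $\theta_Q$ is injective and $Q(k)$-equivariant, where $Q(k)$ acts on the building through $\pi_Q$.
- (b) Every point of $\Sigma_Q$ has support $Y_Q$.
- (c) We have $\Sigma_Q=\Sigma_{\widehat Q}$, and $g\Sigma_Q=\Sigma_{gQg^{-1}}$ for $g\in G(k)$ by transport of structure.

### 3.2. Limits in an apartment

Fix a maximal split torus $S$ with apartment $A$, and let $\overline A$ be the closure of $\vartheta_t(A)$. For $Q=L\ltimes U\supset S$, the group $H_Q$ is a direct factor of $L^{\rm ad}$. Let $p_Q:A\to\mathcal B(H_Q,k)$ be the map $p_L$ of Lemma 1.2 followed by the projection. For $a\in A$, put
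$$[Q,a]=\theta_Q(p_Q(a))\in\Sigma_Q.$$

**Proposition 3.2** — *Let $(w_i)$ be a net in $V(S)$. Suppose that $\alpha(w_i)\to0$ for the roots of $L$ and that $\alpha(w_i)\to+\infty$ for the roots of $U$. Then $\vartheta_t(a+w_i)\to[Q,a]$.*

***Proof.*** Take $T$ as in (1.3.2), so that $T\subset L$, and a frame over $k'$ with this torus. Write $a=o+v$. Choose a Borel subgroup between $T_{k'}$ and $Q_{k'}$, and let $P$ be the parabolic subgroup of type $t$ containing it. Then $P\in Y_Q(k')$ and $U_{k'}\subset P$. So $\Psi$ consists of a set $\Psi_L$ of roots of $L$, together with negatives of roots of $U$.

By (4), the points $\vartheta_{t,k'}(a+w_i)$ converge to $j(\eta(r))$, where
$$r_\alpha=e^{\alpha(v)}\ \text{ for }\alpha\in\Psi_L,\qquad r_\alpha=0\ \text{ otherwise}.$$
Now $\Psi_L$ is the set of roots of $H_Q$ not occurring in the stabilizer of the point $P$. Hence the restriction of $j$ to the coordinate subspace $\mathbb A^{\Psi_L}$ is the big cell of $Y_Q$ for the induced frame of $H_Q$. Formula (4) for $H_Q$ therefore identifies $j(\eta(r))$ with the point over $\theta_Q(p_Q(a))$. It remains to project to $X^{\rm an}$. ∎

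**Corollary 3.3** —

*(i) The map $\vartheta_t$ is continuous on $A$. It is the projection $\mathcal B(G,k)\to\mathcal B_t(G,k)$ followed by $\theta_G$.*

*(ii) We have $\overline A=\{[Q,a]\ ;\ Q\supset S,\ a\in A\}$. If $a_i\to\infty$ in $A$, then any limit of $\vartheta_t(a_i)$ has the form $[Q,a]$ with $Q\ne G$.*

*(iii) The set $G(k)\cdot\overline A$ is the disjoint union of the $\Sigma_P$, for $t$-relevant $P$.*

***Proof.*** (i) Take $Q=G$ in the proposition and use equivariance.

(ii) Taking $w_n=n\lambda$, with $\lambda$ as in (1.1.2), shows that $[Q,a]\in\overline A$.

Conversely, let $\xi=\lim\vartheta_t(a_0+v_i)$. After passing to a subnet, the $v_i$ lie in one closed Weyl chamber, and $\alpha(v_i)$ converges in $[0,+\infty]$ for each corresponding simple root $\alpha$. Let $I$ be the set of simple roots with finite limit. Let $Q$ be the standard parabolic subgroup whose Levi subgroup has simple roots $I$. Choose $v$ with $\alpha(v)=\lim\alpha(v_i)$ for all $\alpha\in I$. The proposition, applied to $w_i=v_i-v$, gives $\xi=[Q,a_0+v]$. If $v_i\to\infty$, some simple root lies outside $I$, so $Q\neq G$.

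(iii) By (a) and Lemma 1.2, $\Sigma_Q=L(k)\cdot\{[Q,a]\ ;\ a\in A\}$ whenever $Q\supset S$. Every parabolic subgroup has a $G(k)$-conjugate containing $S$. By (ii) and (c), $G(k)\cdot\overline A$ is thus the union of all the $\Sigma_Q$, and the $t$-relevant $Q$ suffice. Their strata are disjoint by (b). ∎

Applied to $P/\mathrm{rad}(P)$, assertion (i) shows that $\theta_P$ is induced by the map $\vartheta_t$ of this group. So it is the map used in [RTW10] to embed the strata.

### 3.3. Topology of the stratification

**Proposition 3.4** — *The map $\vartheta_t$ is continuous, and $\overline{\mathcal B}_t(G,k)=G(k)\cdot\overline A$. Each $\theta_Q$ is a homeomorphism onto $\Sigma_Q$. The set $\Sigma_Q$ is locally closed, and its closure is the union of the $\Sigma_{Q'}$ over all parabolic subgroups $Q'\subset Q$.*

***Proof.*** Let $C$ be the compact stabilizer of a point $a_0\in A$. The action map $C\times A\to\mathcal B(G,k)$ is continuous and surjective. It is proper because $d(a_0,ca)=d(a_0,a)$, so it is a quotient map. Its composite with $\vartheta_t$ is the continuous map $(c,a)\mapsto c\,\vartheta_t(a)$. Hence $\vartheta_t$ is continuous. The compact set $C\cdot\overline A$ contains the image of $\vartheta_t$, so
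$$\overline{\mathcal B}_t(G,k)\subset C\cdot\overline A\subset G(k)\cdot\overline A\subset\overline{\mathcal B}_t(G,k).$$

To show that $\theta_Q$ is a homeomorphism onto its image, we replace $(G,X)$ by $(H_Q,Y_Q)$. We may thus assume that $G$ acts faithfully and consider the continuous injection $\vartheta_t$. In this case Lemma 3.1 shows that $Y_{Q'}=X$ only for $Q'=G$.

Let $x_i=c_ia_i$ be a net with $\vartheta_t(x_i)\to\vartheta_t(x)$, and suppose that a subnet tends to infinity. Along a further subnet $c_i\to c$, so $\vartheta_t(a_i)\to\vartheta_t(c^{-1}x)$. This limit has support $X$, which contradicts Corollary 3.3 (ii) and (b). By continuity and injectivity, $x$ is then the only cluster point of $(x_i)$ in the one-point compactification of the building. Hence $x_i\to x$.

We return to a general $G$. The set $\Sigma_Q$ is locally compact, so it is locally closed in the Hausdorff space $X^{\rm an}$. Its closure is the compactified building of $H_Q$, which is the union of the strata attached to the parabolic subgroups of $H_Q$. These subgroups are the $\pi_Q(Q')$ with $Q'\subset Q$. The groups $Q'$ and $\pi_Q(Q')$ have the same closed orbit and act on it through the same quotient, so they define the same stratum. ∎

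Corollary 3.3 and Proposition 3.4 prove Theorem 2 (i).

## 4. The action of the group

The stabilizers are read off from supports. The mixed Bruhat decomposition already holds for certain smaller groups, whose definition involves neither $t$ nor analytic geometry.

### 4.1. Stabilizers of points

***Proof of Theorem 2 (ii).*** Let $P$ be $t$-relevant and let $x=\theta_P(b)$. The preimage
$$\mathrm{Stab}^t_G(x)=(\pi_P^{\rm an})^{-1}\big((H_P)_b\big)$$
is an analytic domain in $P^{\rm an}$ and a subgroup. By Theorem 1, its $k$-points are the $g\in P(k)$ with $\pi_P(g)b=b$. By (a), these are the elements of $P(k)$ fixing $x$. Finally, any $g\in G(k)$ fixing $x$ preserves its support $Y_P$, so it lies in $\widehat P(k)=P(k)$. ∎

**Remark 4.1** — The same argument over an extension $K\supset k'$ shows that $\mathrm{Stab}^t_G(x)(K)$ is the stabilizer of $\theta_{P,K}(b)$ in $G(K)$. One may also replace $R_t(P)$ by its reduced identity component, as in [RTW10, §4.1]. This changes $H_P$ by a central isogeny and affects neither its building nor the group $\mathrm{Stab}^t_G(x)$.

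### 4.2. Double cosets and common apartments

For $Q=L\ltimes U\supset S$ and $a\in A$, consider the group
$$F(Q,a)=U(k)\cdot L(k)_a .$$
It fixes $[Q,a]$, because $\pi_Q$ is trivial on $U$ and $L(k)_a$ fixes $p_Q(a)$. For $n\in N(k)$ we have $nF(Q,a)n^{-1}=F(nQn^{-1},na)$.

**Lemma 4.2** — *For any two such groups $F=F(Q,a)$ and $F'=F(Q',a')$, we have $G(k)=F\,N(k)\,F'$.*

***Proof.*** Write $g\in G(k)$ as $qn_0q'$, with $q\in Q(k)$, $n_0\in N(k)$ and $q'\in Q'(k)$. Replacing $g$ by $gn_0^{-1}$ and $(Q',a')$ by its transform under $n_0$, we may assume $g=qq'$. Since $U(k)\subset F$ and $U'(k)\subset F'$, we may even assume $g=\ell\ell'$ with $\ell\in L(k)$ and $\ell'\in L'(k)$.

Put $M=L\cap L'$. Apply (2) to $\ell$ with the parabolic subgroup $L\cap Q'$ of $L$, and to $\ell'^{-1}$ with the parabolic subgroup $L'\cap Q$ of $L'$. By (1.1.2), we get
$$\ell=f\,n\,m\,u',\qquad\ell'=u\,m'\,n'\,f',$$
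where

- $f\in L(k)_a$ and $f'\in L'(k)_{a'}$;
- $n\in N_L(k)$ and $n'\in N_{L'}(k)$;
- $m,m'\in M(k)$, $u\in U(k)$ and $u'\in U'(k)$.

The element $\ell$ normalizes $U$, and $h=m'n'f'\in L'(k)$ normalizes $U'$. We can therefore move $u$ to the left and $u'$ to the right:
$$g=\underbrace{(\ell u\ell^{-1})\,f}_{\in F}\;\cdot\;n\,(mm')\,n'\;\cdot\;\underbrace{f'\,(h^{-1}u'h)}_{\in F'} .$$

By (1) for $M$, write $mm'=m_1n''m_2$, where $n''\in N_M(k)$, the element $m_1\in M(k)$ fixes $n^{-1}a$, and $m_2\in M(k)$ fixes $n'a'$. Then
$$n\,(mm')\,n'=(nm_1n^{-1})\,(nn''n')\,(n'^{-1}m_2n')\in L(k)_a\,N(k)\,L'(k)_{a'} .$$
Hence $g\in F\,N(k)\,F'$. ∎

***Proof of Theorem 2 (iii).*** Suppose first that $x,y\in\overline A$. By Corollary 3.3, $x=[Q,a]$ and $y=[Q',a']$. Their stabilizers contain $F(Q,a)$ and $F(Q',a')$, so Lemma 4.2 gives the required decomposition of $G(k)$. As $S$ was arbitrary, this applies to every compactified apartment containing both points.

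In general, Proposition 3.4 lets us write $x=gx_0$ and $y=g'y_0$ with $x_0,y_0\in\overline A$. By the case just treated, $g^{-1}g'=fnf'$, where $f$ fixes $x_0$, $n\in N(k)$, and $f'$ fixes $y_0$. Then
$$x=gf\cdot x_0\qquad\text{and}\qquad y=gf\cdot ny_0 .$$
Since $N(k)$ preserves $\overline A$, both points lie in the compactified apartment $gf\cdot\overline A$. ∎

**Remark 4.3** — Local compactness was used only in Proposition 3.4. Over any field for which the other facts of (1.3.2) hold, one can define $\overline{\mathcal B}_t(G,k)$ as the set $G(k)\cdot\overline A$, following [RTW10]. The partition into strata and assertions (ii) and (iii) then hold with the same proofs.
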